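\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{The bipartite form of a conjecture of Magnant and Martin on path partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magnant and Martin conjectured that the vertices of a $d$-regular graph of order $n$ can be partitioned into at most $n/(d+1)$ paths. For bipartite graphs the expected bound is $n/(2d)$, which Gruslys and Letzter established when $n$ is large and $d$ is linear in $n$. We prove the bipartite bound for all $n$ and $d$. It follows from a sharp estimate for the number of path ends that must lie in one part of a bipartite graph whose other part has bounded degrees. The same estimate determines the path partition number of every biregular bipartite graph with unequal degrees. This confirms a conjecture of Magnant, Wang and Yuan for these graphs.
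\end{abstract}

\section{Introduction}

How many vertex-disjoint paths are needed to cover a $d$-regular bipartite graph on $n$ vertices? In this paper we find the exact answer in the worst case, for every $n$ and $d$.

All graphs are finite and simple. A {\it path partition} of $G$ is a spanning subgraph whose components are paths, possibly with a single vertex. It is {\it minimum} if it has as few components as possible, and we denote this number of components by $p(G)$.

Magnant and Martin \cite{MM} conjectured in 2009 that $p(G)\leq n/(d+1)$ for every $d$-regular graph $G$ of order $n$. They proved this for $d\leq 5$, and Feige and Fuchs \cite{FF} settled the case $d=6$. For general $d$, Feige, Ravi and Singh \cite{FRS} obtained $p(G)=O(n/\sqrt d)$. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDGHMM} improved this to $p(G)\leq 2n/(d+1)$.

The value $n/(d+1)$ comes from disjoint copies of $K_{d+1}$. Among bipartite graphs, the corresponding role is played by $K_{d,d}$.

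\begin{dfn}
For a positive integer $d$ and an even integer $n\geq 2d$, let $\beta(n,d)$ be the largest value of $p(G)$ over all $d$-regular bipartite graphs $G$ on $n$ vertices.
\end{dfn}

The following bipartite form of the Magnant--Martin conjecture goes back to the work of Han \cite{H18} (see also \cite{GL}).

\begin{conj}\label{Conj:bip}
For every positive integer $d$ and every even $n\geq 2d$, we have $\beta(n,d)\leq \frac{n}{2d}$.
\end{conj}

The known cases of the sharp bound for growing $d$ concern dense graphs. For $d$ linear in $n$, Han \cite{H18} covered all but $o(n)$ vertices with $\lfloor n/(2d)\rfloor$ disjoint paths. Gruslys and Letzter \cite{GL} then proved Conjecture~\ref{Conj:bip} for $d\geq cn$, where $c>0$ is fixed and $n$ is sufficiently large. For unrestricted $n$ and $d$, the best bound known to us is that of \cite{CDGHMM}, which exceeds the conjectured value by a factor tending to $4$.

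Our main result needs no regularity. In counting the ends of a path partition, a one-vertex path contributes two ends at its vertex.

\begin{thm}\label{Thm:Main}
Let $d$ be a positive integer, and let $G$ be a bipartite graph with parts $X$ and $Y$ in which every vertex of $Y$ has degree at most $d$. Then every minimum path partition of $G$ has at most
$$\frac1d\sum_{x\in X}\max\{1,\ 2(d-d_G(x))\}$$
ends in $X$.
\end{thm}

Suppose that $G$ is $d$-regular and $F$ is a minimum path partition. Then $|X|=n/2$, and the number of ends in $X$ is $2|X|-e(F)=n-e(F)=p(G)$. So Theorem~\ref{Thm:Main} gives $p(G)\leq n/(2d)$. Together with the examples in Section~\ref{Sec:Ext}, this yields the following.

\begin{corollary}\label{Cor:Main}
Conjecture~\ref{Conj:bip} is true. More precisely, $\beta(n,d)=\lfloor\frac{n}{2d}\rfloor$ for every positive integer $d$ and every even $n\geq 2d$.
\end{corollary}

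The proof has some resemblance to the solution of Li, Ma and Ning \cite{LMN} to a problem of Erd\H{o}s, Faudree, Schelp and Simonovits. Their key step is a one-sided statement, which covers the high degree part of a bipartite graph by few paths \cite[Lemma~3.5]{LMN}. They combine it with a minimal counterexample in which no block of $d+1$ vertices can be split off cheaply \cite[Claim~4.7]{LMN}, and they test this property on the vertices surrounding an end of an extremal path.

We also prove a one-sided statement, and we use minimality in a similar way, with blocks of $d$ vertices. However, the covering lemma of \cite{LMN} rests on theorems of Jackson \cite{J81} and of Kostochka, Luo and Zirlin \cite{KLZ}, which require both parts to have size $O(d)$. In their place we use P\'osa rotations \cite{P76} performed at many ends of a path partition. This tool, and the approach of bounding the set reached by the ends in terms of their number, are due to Christoph et al.\ \cite{CDGHMM}.

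What is new here is the treatment of the vertices of $Y$ at which a rotation can break only one of the two path edges. A direct count allows such a vertex only $d/2$ neighbors in the reached set, and this loses a factor of two. Claims~\ref{Cl:Slack}--\ref{Cl:Count} allow up to $d-1$ neighbors, which is what the sharp bound requires.

Section~\ref{Sec:Ext} contains the extremal examples, and Section~\ref{Sec:Prel} sets up the rotations. Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:Proof}, without using any of the results cited above. Section~\ref{Sec:Related} gives two further applications.

\section{Extremal graphs}\label{Sec:Ext}

We first give the lower bound in Corollary~\ref{Cor:Main}. For $m\geq d$, let $B_{m,d}$ be the graph with vertices $x_i,y_i$ ($i\in\mathbb{Z}_m$) and edges $x_iy_{i+j}$ ($0\leq j<d$). It is bipartite and $d$-regular.

\begin{lemma}
For every even $n\geq 2d$, we have $\beta(n,d)\geq\lfloor\frac{n}{2d}\rfloor$.
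\end{lemma}

\begin{proof}
Write $n/2=qd+r$ with $0\leq r<d$. Take $q-1$ disjoint copies of $K_{d,d}$ and one copy of $B_{d+r,d}$. This graph has $n$ vertices and at least $q$ components.
\end{proof}

Theorem~\ref{Thm:Main} is also sharp for many irregular graphs. Let $0\leq r\leq d$, and consider the complete bipartite graph with $|X|=d$ and $|Y|=r$. A path partition $F$ has at most $\min\{2r,2d-1\}$ edges. Hence it has $2d-e(F)\geq\max\{1,2(d-r)\}$ ends in $X$, which matches the theorem. So equality holds for every disjoint union of such graphs, even when $r$ varies between them.

\section{Preliminaries on rotations in bipartite graphs}\label{Sec:Prel}

In this section and the next, $G$, $X$, $Y$ and $d$ are as in Theorem~\ref{Thm:Main}. For $x\in X$ and $S\subseteq X$, put
$$w(x)=\max\{1,\ 2(d-d_G(x))\}\qquad\mbox{and}\qquad w(S)=\sum_{x\in S}w(x).$$
For a set $S$ of vertices, $N(S)$ is the set of vertices having a neighbor in $S$. If $u$ and $v$ lie on the same path of a path partition $F$, then $uFv$ denotes the subpath between them.

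A {\it configuration} is a pair $(F,M)$, where $F$ is a minimum path partition and $M$ is a multiset of vertices of $X$ containing each $x$ at most $2-d_F(x)$ times. We regard $M$ as a collection of {\it marks} placed on some of the ends of $F$. We write $M-x$ and $M+x$ for the removal and the addition of one mark at $x$.

Suppose that $x$ is marked, $xy\in E(G)\setminus E(F)$, $yz\in E(F)$, and $F+xy-yz$ is a path partition. This partition has as many edges as $F$, so it is minimum. Hence
$$(F+xy-yz,\ M-x+z)$$
is a configuration. We say that it arises by a {\it rotation} with {\it pivot} $y$, which moves a mark from $x$ to $z$. Every pivot lies in $Y$ and every mark lies in $X$.

\begin{lemma}\label{Lem:Pivot}
Let $(F,M)$ be a configuration, let $x$ be marked, and let $xy\in E(G)\setminus E(F)$.
\begin{itemize}
\item[(i)] If $x$ and $y$ lie on different paths of $F$, then $d_F(y)=2$, and a rotation with pivot $y$ can move the mark from $x$ to either neighbor of $y$ in $F$.
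\item[(ii)] If $x$ and $y$ lie on the same path of $F$, then a rotation with pivot $y$ can move the mark from $x$ to the neighbor of $y$ on $xFy$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), the graph $F+xy$ is a forest. If $d_F(y)\leq 1$, it is a path partition with fewer paths than $F$, which is impossible. So $y$ is its only vertex of degree three, and deleting either edge of $F$ at $y$ leaves a path partition.

In case (ii), the only cycle of $F+xy$ is $xFy+xy$. Deleting the edge of $xFy$ at $y$ destroys this cycle and restores the degree of $y$.
\end{proof}

The {\it range} $R(F,M)$ is the set of vertices that are marked in at least one configuration obtainable from $(F,M)$ by zero or more rotations. We shall often hold one mark still while the others move.

\begin{lemma}\label{Lem:Hold}
Let $x$ be marked in $(F,M)$. If $(F',M')$ is obtainable from $(F,M-x)$ by rotations, then $(F',M'+x)$ is a configuration obtainable from $(F,M)$ by rotations. In particular, $R(F,M-x)\subseteq R(F,M)$.
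\end{lemma}

\begin{proof}
A rotation does not change the number of unmarked ends at any vertex. So an unmarked end stays at $x$ throughout the sequence, and the same rotations can be performed with this end marked.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}

We show that every configuration satisfies
\begin{equation}\label{equ:main}
w(R(F,M))\geq d\,|M|.
\end{equation}
The theorem follows by marking all ends in $X$, since $R(F,M)\subseteq X$.

If $d=1$, then every non-isolated vertex of $X$ is incident with an edge of each minimum path partition. So each $x$ carries at most $w(x)$ marks, and \eqref{equ:main} holds. From now on let $d\geq 2$, and suppose that \eqref{equ:main} is false. Choose a configuration $(F_0,M_0)$ such that
\begin{itemize}
\item[(a)] $w(R(F_0,M_0))<d\,|M_0|$, and
\item[(b)] subject to (a), the number $k=|M_0|$ is minimum.
\end{itemize}
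Then $k\geq 1$. Put $R=R(F_0,M_0)$, and call a configuration {\it reachable} if it is obtainable from $(F_0,M_0)$ by rotations. The choice (b) is used only in our first claim.

\begin{claim}\label{Cl:Private}
If $(F,M)$ is reachable and $x$ is marked, then $|R\setminus R(F,M-x)|\leq d-1$.
\end{claim}

\begin{proof}
Let $R'=R(F,M-x)$. By Lemma~\ref{Lem:Hold} we have $R'\subseteq R$, and by (b) we have $w(R')\geq d(k-1)$. All weights are at least one, so
$$|R\setminus R'|\leq w(R)-w(R')<dk-d(k-1)=d.\qedhere$$
\end{proof}

A rotation of a reachable configuration replaces one edge between the pivot and $R$ by another such edge. Consequently, two things are the same in all reachable configurations $(F,M)$:
\begin{itemize}
\item the forest $F-R$;
\item for each $y\in Y$, the number $\nu(y)$ of edges of $F$ between $y$ and $R$.
\end{itemize}

Let $y\in N(R)$. Some neighbor $x$ of $y$ is marked in a reachable configuration $(F,M)$. Either $xy\in E(F)$, or Lemma~\ref{Lem:Pivot} shows that a neighbor of $y$ in $F$ belongs to $R$. Hence $\nu(y)\in\{1,2\}$. We call $y$ {\it one-sided} if $\nu(y)=1$.

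\begin{claim}\label{Cl:Direction}
Let $(F,M)$ be reachable, and let a marked vertex $x$ be adjacent in $G$ to a one-sided vertex $y$. Then $x$ and $y$ lie on the same path of $F$, and the unique edge of $F$ between $y$ and $R$ lies on $xFy$.
\end{claim}

\begin{proof}
This is clear if $xy\in E(F)$. Otherwise we apply Lemma~\ref{Lem:Pivot}. Case (i) would give $\nu(y)=2$. So case (ii) holds, and the neighbor of $y$ on $xFy$ belongs to $R$.
\end{proof}

We next show that if such an edge $xy$ closes a cycle, then the cycle has few neighbors in $R$.

\begin{claim}\label{Cl:Cycle}
In the situation of Claim~\ref{Cl:Direction}, suppose that $xy\notin E(F)$, and let $Z=xFy$. Then at most $d-1$ vertices of $R$ have a neighbor in $V(Z)\cap Y$.
\end{claim}

\begin{proof}
By Claim~\ref{Cl:Private}, it is enough to show that no vertex of $R(F,M-x)$ has a neighbor in $V(Z)\cap Y$. Suppose otherwise. Take a shortest sequence of rotations from $(F,M-x)$ to a configuration $(F',M')$ in which a marked vertex $x'$ is adjacent to some $y'\in V(Z)\cap Y$.

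A pivot is adjacent to a marked vertex at the time it is used. So no pivot of this sequence lies on $Z$, and therefore $Z\subseteq F'$. By Lemma~\ref{Lem:Hold}, the configuration $(F',M'+x)$ is reachable, and we work in it from now on.

The vertex $x$ is incident with an edge of $Z$, so it carries only one mark. The other vertices of $V(Z)\cap X$ have degree two in $F'$. Hence $x'\notin V(Z)$. Let $z$ be the neighbor of $y$ on $Z$. By Claim~\ref{Cl:Direction} we have $z\in R$, so $yz$ is the unique edge of $F'$ between $y$ and $R$.

Suppose first that $x'$ and $x$ lie on different paths of $F'$. By Lemma~\ref{Lem:Pivot}(i), we may add $x'y'$ and delete the edge of $xF'y'$ at $y'$. After this rotation $x$ is still marked, but its path does not contain $y$. This contradicts Claim~\ref{Cl:Direction}.

So $x$ and $x'$ are the two ends of one path of $F'$, and this path begins with $Z$. The edge $yz$ does not lie on $x'F'y$. By Claim~\ref{Cl:Direction}, $x'$ is not adjacent to $y$. Thus $y'$ is an internal vertex of $Z$, and $x'y'\notin E(F')$. By Lemma~\ref{Lem:Pivot}(ii), we may add $x'y'$ and delete the edge of $y'F'y$ at $y'$. After this rotation $x$ is still marked and $yz$ is still present. The subpath from $x$ to $y$ is now
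$$xF'y'\cup y'x'\cup x'F'y,$$
which does not contain $yz$. This again contradicts Claim~\ref{Cl:Direction}.
\end{proof}

For $y\in N(R)$, let $\ell(y)$ be the number of neighbors of $y$ in $R$, counted in $G$. Our aim is to compare $\ell(y)$ with $\frac d2\nu(y)$ on average. For this we group the vertices of $N(R)$.

Let $K$ be a component of $F_0-R$ that is joined to $R$ by exactly two edges of $F_0$. We call the set $L=V(K)\cap N(R)$ a {\it link}. Thus a link is either a single vertex $y$ with $\nu(y)=2$, or a pair of one-sided vertices which are the ends of the path $K$. Distinct links are disjoint, and every reachable configuration defines the same links. We call a link $L$ {\it slack} if
$$\sum_{y\in L}\ell(y)\leq d-1.$$

\begin{claim}\label{Cl:Slack}
In the situation of Claim~\ref{Cl:Cycle}, every internal vertex of $Z$ that lies in $N(R)$ belongs to a slack link.
\end{claim}

\begin{proof}
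We first show that two distinct vertices $y_1,y_2$ of a link have no common neighbor in $R$. Suppose that $u$ is one, and take a reachable configuration in which $u$ is marked. By Claim~\ref{Cl:Direction}, both $y_1$ and $y_2$ lie on the path that ends at $u$, say with $y_1$ nearer to $u$. The subpath between $y_1$ and $y_2$ avoids $R$. So the last edge of the subpath from $u$ to $y_2$ has no end in $R$, contrary to Claim~\ref{Cl:Direction}.

Now let $y'\in N(R)$ be an internal vertex of $Z$. Both ends of the path $Z-y$ belong to $R$. Hence the component of $F-R$ containing $y'$ lies inside $Z-y$ and is joined to $R$ by two edges of $F$. So $y'$ belongs to a link $L\subseteq V(Z)\cap Y$. By the first paragraph and Claim~\ref{Cl:Cycle},
$$\sum_{v\in L}\ell(v)=|N(L)\cap R|\leq d-1.\qedhere$$
\end{proof}

We call a vertex $y\in N(R)$ {\it overloaded} if it is one-sided, satisfies $\ell(y)>d/2$, and belongs to no slack link.

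\begin{claim}\label{Cl:Disjoint}
Each vertex of $R$ is adjacent to at most one overloaded vertex.
\end{claim}

\begin{proof}
Suppose that $x\in R$ is adjacent to two overloaded vertices $y_1$ and $y_2$. Take a reachable configuration $(F,M)$ in which $x$ is marked. By Claim~\ref{Cl:Direction}, we may assume that $y_1$ is an internal vertex of $xFy_2$. Then $xy_2\notin E(F)$, and Claim~\ref{Cl:Slack} places $y_1$ in a slack link, a contradiction.
\end{proof}

The slack links found so far arise in many different configurations. The next claim ties them to edges of the single partition $F_0$, so that they can be counted.

\begin{claim}\label{Cl:First}
Let $y$ be overloaded, and let $x\in R$ satisfy $xy\in E(G)\setminus E(F_0)$. Then $\ell(y)\leq d-1$, and some edge of $F_0$ joins $x$ to a slack link.
\end{claim}

\begin{proof}
Take a shortest sequence of rotations from $(F_0,M_0)$ to a configuration $(F,M)$ in which $x$ is marked. Since $x\in X$, a rotation can add an edge at $x$ only if $x$ is already marked. Hence every edge of $F$ at $x$ belongs to $F_0$. In particular $xy\notin E(F)$, and Claim~\ref{Cl:Cycle} gives $\ell(y)\leq d-1$.

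Let $xy'$ be the first edge of $xFy$. Then $xy'\in E(F_0)$, and $y'$ is an internal vertex of $xFy$ lying in $N(R)$. By Claim~\ref{Cl:Slack}, $y'$ belongs to a slack link.
\end{proof}

\begin{claim}\label{Cl:Count}
We have $\sum_{y\in N(R)}\ell(y)\leq\frac d2\sum_{y\in N(R)}\nu(y)$.
\end{claim}

\begin{proof}
Call $\ell(y)-\frac d2\nu(y)$ the {\it excess} of $y$. Let $s$ be the number of slack links, and let $O$ be the set of overloaded vertices.

The values of $\nu$ on a link add up to two. So each slack link has total excess at most $-1$. A vertex of $N(R)\setminus O$ that belongs to no slack link has excess at most zero. Indeed, this holds by definition if the vertex is one-sided, and it follows from $\ell(y)\leq d_G(y)\leq d$ if $\nu(y)=2$. It remains to show that the total excess of $O$ is at most $s$.

Let $y\in O$. Exactly $\ell(y)-1$ vertices $x\in R$ satisfy $xy\in E(G)\setminus E(F_0)$. There is at least one of them, because $\ell(y)>d/2\geq 1$. So Claim~\ref{Cl:First} gives $\ell(y)\leq d-1$, and hence
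\begin{equation}\label{equ:excess}
\ell(y)-\frac d2\leq\frac{\ell(y)-1}{2}.
\end{equation}

By Claim~\ref{Cl:Disjoint}, these sets of $\ell(y)-1$ vertices are pairwise disjoint as $y$ ranges over $O$. By Claim~\ref{Cl:First}, each of their vertices is joined to a slack link by an edge of $F_0$. There are exactly $2s$ edges of $F_0$ between $R$ and the slack links. Therefore
$$\sum_{y\in O}(\ell(y)-1)\leq 2s.$$
Together with \eqref{equ:excess}, this shows that the total excess of $O$ is at most $s$.
\end{proof}

To finish, we count the edges between $R$ and $N(R)$, both in $G$ and in $F_0$. All $k$ marks of $M_0$ lie on ends of $F_0$ in $R$. So Claim~\ref{Cl:Count} gives
$$\sum_{x\in R}d_G(x)=\sum_{y\in N(R)}\ell(y)\leq\frac d2\sum_{y\in N(R)}\nu(y)=\frac d2\sum_{x\in R}d_{F_0}(x)\leq\frac d2\,(2|R|-k).$$
Rearranging, we obtain
$$dk\leq\sum_{x\in R}2(d-d_G(x))\leq w(R).$$
This contradicts (a). Hence \eqref{equ:main} holds, and Theorem~\ref{Thm:Main} is proved. \qed

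\section{On two related questions}\label{Sec:Related}

The first question concerns irregular graphs. Magnant, Wang and Yuan \cite{MWY} conjectured that every graph $G$ of order $n$, with minimum degree $\delta\geq 1$ and maximum degree $\Delta$, satisfies
$$p(G)\leq\max\left\{\frac{n}{\delta+1},\ \frac{(\Delta-\delta)n}{\Delta+\delta}\right\}.$$
Kouider and Zamime \cite{KZ} proved this for $\Delta\geq 2\delta$ and $\delta\geq 2$.

The second term comes from {\it $(a,b)$-biregular} graphs. These are the bipartite graphs in which all vertices of $X$ have degree $a$ and all vertices of $Y$ have degree $b$. Asratian and Casselgren \cite{AC} showed that every $(3,4)$-biregular graph has a path partition with all ends in $X$. We obtain this for all $a<b$.

\begin{prop}\label{Prop:Bireg}
Let $1\leq a<b$, and let $G$ be an $(a,b)$-biregular graph of order $n$. Then every minimum path partition of $G$ has all its ends in $X$, and
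$$p(G)=|X|-|Y|=\frac{(b-a)n}{b+a}.$$
\end{prop}

\begin{proof}
We have $a|X|=b|Y|$. Let $F$ be a minimum path partition. Theorem~\ref{Thm:Main} with $d=b$ gives
$$2|X|-e(F)\leq\frac{2(b-a)}{b}\,|X|=2|X|-2|Y|.$$
So $e(F)\geq 2|Y|$, which forces every vertex of $Y$ to have degree two in $F$. Hence $p(G)=n-e(F)=|X|-|Y|$.
\end{proof}

The second question concerns large linear forests, that is, forests whose components are paths. The linear arboricity conjecture (see \cite{CDGHMM}) would imply that a graph with $m$ edges and maximum degree $d$ has a linear forest with at least $m/\lceil\frac{d+1}{2}\rceil$ edges. For bipartite graphs we obtain this consequence with the best possible constant.

\begin{prop}
Every bipartite graph with $m$ edges and maximum degree at most $d$, where $d\geq 1$, contains a linear forest with at least $\frac{2d-1}{d^2}\,m$ edges. This is sharp for disjoint unions of copies of $K_{d,d}$.
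\end{prop}

\begin{proof}
By Theorem~\ref{Thm:Main}, a minimum path partition has at least $\sum_{x\in X}(2-w(x)/d)$ edges. The term for $x$ equals $(2d-1)/d$ if $d_G(x)=d$, and it equals $2d_G(x)/d$ otherwise. In both cases it is at least $\frac{2d-1}{d^2}\,d_G(x)$, and summing over $X$ gives the bound. It is sharp because a forest in $K_{d,d}$ has at most $2d-1$ edges.
\end{proof}

Corollary~\ref{Cor:Main} also verifies the original conjecture of Magnant and Martin for every $d$-regular graph that has a spanning regular bipartite subgraph of degree at least $(d+1)/2$. We do not prove that conjecture for all regular graphs. In a non-bipartite graph a pivot may itself receive a mark, and then both the invariance of $\nu$ and the proof of Claim~\ref{Cl:First} break down.

\end{document}
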